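\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}
\titleformat{\section}{\normalfont\scshape\large\centering}{\thesection}{1em}{}

\newcommand{\E}{\mathcal{E}_n(q)}
\newcommand{\Eord}{\mathcal{E}^{\rm ord}_n(q)}
\newcommand{\RE}{\mathcal{E}_n(\Gamma_e)}
\newcommand{\REord}{\mathcal{E}^{\rm ord}_n(\Gamma_e)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\overline{e}}
\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\SetPar}{\operatorname{SetPar}}
\newcommand{\OrdSetPar}{\operatorname{OrdSetPar}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
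\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{dem}{\noindent\textit{Proof:} }{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the KLR-like presentation for the bt-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Ryom-Hansen's KLR-like presentations for the bt-algebra $\E$ and the ordered bt-algebra $\Eord$. Each algebra and its KLR-like counterpart are shown to be the same quotient of one subalgebra of a skew group algebra. The proof also shows that $\E$ is $\Z$-graded for every $q\in\Bbbk^\times\setminus\{1\}$, whether or not $q$ is a square in $\Bbbk$.
\end{abstract}

\section{Introduction}

This article is concerned with the algebra of braids and ties $\E$, or bt-algebra, over a field $\Bbbk$. It was derived from the Yokonuma-Hecke algebra by Aicardi and Juyumaya, see \cite{AJ}. It carries a Markov trace that produces link invariants, see \cite{AJ2}, and its representation theory has been studied in \cite{RH1} and \cite{ERH}, among other places.

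\medskip
Brundan and Kleshchev \cite{BK} and Rouquier \cite{Rouq} proved that the Iwahori-Hecke algebra of type $A$ is a cyclotomic quotient of one of the graded algebras of \cite{KL} and \cite{Rouq}, and Rostam \cite{Ro} did the same for the Yokonuma-Hecke algebra. In \cite{RH}, Ryom-Hansen defined an ordered bt-algebra $\Eord$ and two $\Z$-graded algebras $\RE$ and $\REord$. For $q\neq0,1$ he proved that
\begin{equation}
\RE\cong\E\ \text{ if } q^{1/2}\in\Bbbk,\qquad\qquad \REord\cong\Eord\ \text{ always.}
\end{equation}
His proof embeds the bt-algebras in a Yokonuma-Hecke algebra and develops seminormal forms there, in order to obtain commutation rules for intertwiners. It then checks the relations case by case in both directions, referring to the calculations of \cite{BK} when the strands are tied.

\medskip
We obtain the same isomorphisms without any of these tools. The generators $g_a$ and $\psi_a$ of the two sides are both modelled by elements $\alpha+\beta\sigma_a$ of a skew group algebra, and a single expansion gives the braid relation for both. The ties cause no extra cases in it: they only multiply $\alpha$ by the indicator function of an equivalence relation. We get one algebra $\cA$ with two presentations, and the two sides are the same quotient of $\cA$. Apart from commutative and linear algebra, we quote only Tits' solution of the word problem in $\Si_n$ and Artin's generators for the pure braid group. In particular we do not use the isomorphism theorems of \cite{BK}, \cite{Rouq} or \cite{Ro}.

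\medskip
The method has several predecessors. Comparing Hecke-type algebras after localization or completion goes back to Lusztig \cite{Lu}, and was applied to KLR-algebras by Rouquier \cite[\S3.2]{Rouq} and Webster \cite{We}. Closest to our plan is the work of Kong and Li \cite{KoLi}, who realize cyclotomic Hecke and KLR-algebras as the same quotient of a common algebra. Our Lemma \ref{key} is a commutative instance of the formulas and basis theorem recently found by Minets \cite{Mi} for quantum wreath products; we include a direct proof. The power series $P_a$ and $Q_a$ are those of \cite{BK}, as adapted in \cite{Ro} and \cite{RH}. Our contribution is to apply these ideas directly to the bt-algebras. As a by-product we find that $\E$ is graded even when $q$ is not a square, a case not covered in \cite{RH}.

\medskip
The paper is organized as follows. In section \ref{bt} we give a common presentation for the two bt-algebras, and in section \ref{JM} we treat their Jucys-Murphy elements. In section \ref{KLR} we recall the KLR-like algebras. Section \ref{skew} contains the calculation in the skew group algebra, and in section \ref{iso} we state and prove the main result, Theorem \ref{main}.

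\section{The bt-algebras $\E$ and $\Eord$}\label{bt}

We fix a field $\Bbbk$, an element $q\in\Bbbk^\times\setminus\{1\}$ and $n\ge2$, and write $\sigma_a=(a,a+1)\in\Si_n$. By Tits' theorem, see \cite[Theorem 3.3.1]{BB}, two reduced words for the same permutation are related by braid moves, and braid moves turn any non-reduced word into one with two equal adjacent letters.

\begin{definition}
The bt-algebra $\E$ has generators $g_a,e_a$ for $1\le a<n$, and relations
\begin{gather}
g_ag_bg_a=g_bg_ag_b\ \ (|a-b|=1),\qquad g_ag_b=g_bg_a\ \ (|a-b|>1),\qquad g_a^2=q+(q-1)e_ag_a,\label{E1}\\
e_a^2=e_a,\qquad e_ae_b=e_be_a,\qquad g_ae_b=e_bg_a\ \ (|a-b|\ne1),\label{E2}\\
e_ag_bg_a=g_bg_ae_b,\qquad e_ae_bg_b=e_ag_be_a=g_be_ae_b\qquad(|a-b|=1).\label{E3}
\end{gather}
\end{definition}

Let $\Pi$ be either the set $\SetPar_n$ of set partitions of $\{1,\dots,n\}$, or the set $\OrdSetPar_n$ of set partitions with a total order on the blocks. The group $\Si_n$ acts on $\Pi$. We write $a\sim_Ab$ if $a$ and $b$ lie in the same block of $A\in\Pi$. In both cases
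\begin{equation}\label{fix}
a\sim_A(a+1)\ \Longrightarrow\ \sigma_aA=A.
\end{equation}

\begin{definition}\label{defE}
The algebra $\cE=\cE(\Pi)$ is generated by $g_1,\dots,g_{n-1}$ and orthogonal idempotents $\e(A)$, $A\in\Pi$, with sum $1$. The relations are $g_a\e(A)=\e(\sigma_aA)g_a$ and \eqref{E1}, where
\[
e_{ab}=\sum_{A:\ a\sim_Ab}\e(A),\qquad e_a=e_{a,a+1}.
\]
The ordered bt-algebra of \cite{RH} is $\Eord=\cE(\OrdSetPar_n)$.
\end{definition}

The following Lemma is known, see \cite{RH1}, \cite{ERH} and \cite{RH}. We include a proof for completeness.

\begin{lemma}
$\E\cong\cE(\SetPar_n)$ via $g_a\mapsto g_a$ and $e_a\mapsto e_a$.
\end{lemma}

\begin{dem}
In $\cE(\SetPar_n)$ the $e_{ab}=e_{ba}$ are commuting idempotents such that
\begin{equation}\label{ties}
g_re_{ab}=e_{\sigma_r(a)\sigma_r(b)}g_r,\qquad e_{ab}e_{bc}=e_{ac}e_{bc}\quad(a,b,c\text{ distinct}),
\end{equation}
and \eqref{E2} and \eqref{E3} follow.

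Conversely, the $g_a\in\E$ are invertible, so the braid group acts on $\E$ by conjugation. By \eqref{E1}--\eqref{E3}, $e_1$ is fixed by $g_1,g_2^2,g_3,\dots,g_{n-1}$. The pure braid group is generated by the braids $g_{b-1}\cdots g_{a+1}g_a^2g_{a+1}^{-1}\cdots g_{b-1}^{-1}$ for $a<b$, see \cite{Ar}, and these fix $e_1$ because $g_2g_1^2g_2^{-1}=g_1^{-1}g_2^2g_1$. Hence every braid whose permutation preserves $\{1,2\}$ fixes $e_1$. We may therefore define $e_{ab}=he_1h^{-1}$, for any braid $h$ taking $\{1,2\}$ to $\{a,b\}$. The first identity of \eqref{ties} is then clear, and $e_{a,a+1}=e_a$ by \eqref{E3}. Conjugating $e_1e_2=e_2e_1$, $e_1e_3=e_3e_1$ and $e_1e_2=g_2e_1e_2g_2^{-1}=e_{13}e_{23}$, we see that the $e_{ab}$ commute and satisfy the second identity.

Now expand $1=\prod_{a<b}\big(e_{ab}+(1-e_{ab})\big)$ into orthogonal idempotents, one for each graph on $\{1,\dots,n\}$. By \eqref{ties} only the graphs of equivalence relations $\sim_A$ contribute. The corresponding terms $\e(A)$ satisfy Definition \ref{defE}, and this gives the inverse homomorphism.
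\end{dem}

From now on we work with $\cE$, and so treat both bt-algebras at once.

\section{Jucys-Murphy elements for $\cE$}\label{JM}

Define $X_1=1$ and $X_{a+1}=q^{-1}g_aX_ag_a$ in $\cE$. The next Lemma is proved as for Hecke algebras; for the eigenvalue argument compare \cite[Chapter 7]{Kl}.

\begin{lemma}\label{JMlemma}
\textbf{a)} The $X_a$ commute with each other and with the $\e(A)$. We have $g_aX_b=X_bg_a$ for $b\ne a,a+1$, and
\begin{equation}\label{gX}
g_aX_{a+1}-X_ag_a=X_{a+1}g_a-g_aX_a=(q-1)e_aX_{a+1}.
\end{equation}
\textbf{b)} $\cE$ is finite dimensional, and all eigenvalues of the $X_a$ on $\cE$ are powers of $q$.
\end{lemma}

\begin{dem}
\textbf{a)} We have $X_b=q^{1-b}g_{b-1}\cdots g_1g_1\cdots g_{b-1}$. The underlying permutation is trivial, so $X_b$ commutes with $\e(A)$. By the braid relations $X_b$ commutes with $g_a$ for $a\neq b-1,b$, and hence with $X_1,\dots,X_{b-1}$. The quadratic relation gives \eqref{gX}.

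\textbf{b)} By Tits' theorem, $\cE$ is spanned by the products of an $\e(A)$ with a reduced word in the $g_a$. Extend scalars to $\overline\Bbbk$, assume the claim for $X_a$, and let $\mu$ be an eigenvalue of $X_{a+1}$ but not of $X_a$. Choose a common eigenvector $v$ for $X_a,X_{a+1},e_a$, with eigenvalues $\lambda,\mu,\eta$, where $\eta\in\{0,1\}$. By \eqref{gX} we have $(X_a-\mu)g_av=(1-q)\eta\mu v$. Since $X_a-\mu$ is invertible, $g_av=\theta v$ for a scalar $\theta$. Then $\theta^2=q+(q-1)\eta\theta$, so $\theta^2\in\{1,q,q^2\}$, and $\mu=q^{-1}\theta^2\lambda$ is a power of $q$.
\end{dem}

Let $e$ be the multiplicative order of $q$, with $e=0$ if it is infinite, and set $I=\Z/e\Z$. For $\ii\in I^n$ let $e(\ii)\in\cE$ be the projector onto the simultaneous generalized eigenspace of $X_1,\dots,X_n$ with eigenvalues $q^{i_1},\dots,q^{i_n}$. It is a polynomial in the $X_a$. We define
\begin{equation}\label{defy}
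\e(\ii,A)=e(\ii)\e(A),\qquad y_a=\sum_{\ii}(1-q^{-i_a}X_a)e(\ii).
\end{equation}
The $\e(\ii,A)$ are orthogonal idempotents with sum $1$, and the $y_a$ are nilpotent.

\section{The algebras $\RE$ and $\REord$}\label{KLR}

A \emph{label} is a pair $s=(\ii,A)\in\cI\times\Pi$, where $\cI=I^n$ if $e>0$. If $e=0$, the algebra defined below is understood, as usual, as a direct sum over the $\Si_n$-orbits in $I^n$. In that case we let $\cI$ be any finite union of orbits containing all $\ii$ with $e(\ii)\ne0$. Since Theorem \ref{main} is proved for every such $\cI$, the remaining summands vanish.

\medskip
The group $\Si_n$ acts on labels, by place permutation on $\ii$. We write $a\approx_sb$ if $a\sim_Ab$ and $i_a=i_b$. This is an equivalence relation, and by \eqref{fix}
\begin{equation}\label{fix2}
a\approx_s(a+1)\ \Longrightarrow\ \sigma_as=s.
\end{equation}
Fix $\kappa\in\Bbbk^\times$. For $a\ne b$ we define polynomials $D_{ab}(s)$ by the following table.
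\begin{equation}\label{tableD}
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|c}
\text{case}&&D_{ab}(s)\\\hline
1&a\sim_Ab,\ \ i_b=i_a&0\\
2&a\sim_Ab,\ \ i_b\notin\{i_a,i_a\pm1\}&1\\
3&a\sim_Ab,\ \ i_b=i_a+1,\ \ e\ne2&y_b-y_a\\
4&a\sim_Ab,\ \ i_b=i_a-1,\ \ e\ne2&y_a-y_b\\
5&a\sim_Ab,\ \ i_b=i_a+1,\ \ e=2&-(y_a-y_b)^2\\
6&a\not\sim_Ab&\kappa
\end{array}
\end{equation}

\begin{definition}\label{defR}
The algebra $\cR=\cR(\Pi,\kappa)$ is generated by orthogonal idempotents $\e(s)$ with sum $1$, elements $y_1,\dots,y_n$ commuting with each other and with the $\e(s)$, and elements $\psi_1,\dots,\psi_{n-1}$. Writing $D_{ab}=\sum_sD_{ab}(s)\e(s)$ and $\varepsilon_{ab}=\sum_{s:\,a\approx_sb}\e(s)$, the relations are
\begin{gather}
y_1\e(\ii,A)=0\ \ (i_1=0),\qquad \e(\ii,A)=0\ \ (i_1\ne0),\label{R0}\\
\psi_a\e(s)=\e(\sigma_as)\psi_a,\qquad \psi_ay_b=y_b\psi_a\ \ (b\ne a,a+1),\label{R1}\\
\psi_ay_{a+1}-y_a\psi_a=y_{a+1}\psi_a-\psi_ay_a=\varepsilon_{a,a+1},\label{R2}\\
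\psi_a^2=D_{a,a+1},\qquad\psi_a\psi_b=\psi_b\psi_a\ \ (|a-b|>1),\label{R3}\\
\psi_a\psi_{a+1}\psi_a-\psi_{a+1}\psi_a\psi_{a+1}=\sum_{s:\ a\approx_s(a+2)}\frac{D_{a,a+1}(s)-D_{a+1,a+2}(s)}{y_{a+2}-y_a}\,\e(s).\label{R4}
\end{gather}
We set $\RE=\cR(\SetPar_n,1)$ and $\REord=\cR(\OrdSetPar_n,1)$.
\end{definition}

The fraction in \eqref{R4} equals $1$, $-1$ or $y_a+y_{a+2}-2y_{a+1}$ when $(a,a+1)$ is in case 3, 4 or 5, respectively, and $0$ otherwise. So $\RE$ and $\REord$ are the algebras of \cite{RH}, see also Remark \ref{misprints}. For $e=2$, where \cite{RH} does not write out the relations, we have used the standard ones of \cite{BK}.

The algebra $\cR$ is $\Z$-graded. We have $\deg\e(s)=0$ and $\deg y_a=2$, and $\psi_a\e(s)$ has degree $-2,0,1,1,2,0$ when $(a,a+1)$ is in case $1,\dots,6$, respectively.

\medskip
The next Lemma is the analogue of \cite[Lemma 2.1]{BK}.

\begin{lemma}\label{nil}
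The $y_a$ are nilpotent in $\cR$.
\end{lemma}

\begin{dem}
We have $y_1=0$. Suppose that $y_a^N=0$ and fix $s$. If $a\not\approx_s(a+1)$, then
\[
0=\psi_ay_a^N\psi_a\e(s)=y_{a+1}^ND_{a,a+1}(s)\e(s).
\]
Modulo the nilpotent element $y_a$, the right hand side is a non-zero multiple of a power of $y_{a+1}\e(s)$, which is therefore nilpotent. If $a\approx_s(a+1)$, set $t=(1+(y_a-y_{a+1})\psi_a)\e(s)$. From \eqref{R2} and $\psi_a^2\e(s)=0$ we get $ty_a=y_{a+1}t$ and $t^2=\e(s)$. Hence $y_{a+1}^N\e(s)=ty_a^Nt=0$.
\end{dem}

\section{A skew group algebra}\label{skew}

Let $\mathbb F$ be the fraction field of $\Bbbk(\sqrt q)[[y_1,\dots,y_n]]$. We consider the commutative algebras
\[
\cP=\bigoplus_s\Bbbk[[y_1,\dots,y_n]]\,\e(s)\ \subseteq\ \cK=\bigoplus_s\mathbb F\,\e(s),
\]
where the $\e(s)$ are orthogonal idempotents indexed by the labels. The group $\Si_n$ acts on both via $w(y_a)=y_{w(a)}$ and $w(\e(s))=\e(ws)$. In the skew group algebra $\cK\rtimes\Si_n=\bigoplus_w\cK w$ we have $wp=w(p)w$ for $p\in\cK$.

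A family $(p_{ab})_{a\ne b}$ in $\cK$ is called \emph{equivariant} if $w(p_{ab})=p_{w(a)w(b)}$ for all $w$. For any family we abbreviate $p_a=p_{a,a+1}$. The following Lemma should be compared with the main Theorem of \cite{Mi}.

\begin{lemma}\label{key}
Let $\alpha_{ab}\in\cK$ and $\beta_{ab}\in\cK^\times$ be equivariant families such that
\begin{equation}\label{YB}
\alpha_{ab}\alpha_{bc}=\alpha_{ac}(\alpha_{bc}-\alpha_{ba})=\alpha_{ac}(\alpha_{ab}-\alpha_{cb})\qquad(a,b,c\text{ distinct}).
\end{equation}
Set $\gamma_{ab}=\alpha_{ab}+\alpha_{ba}$, $\ \delta_{ab}=\beta_{ab}\beta_{ba}-\alpha_{ab}\alpha_{ba}$, $\ \Delta_a(p)=\alpha_a\,(p-\sigma_a(p))$ and $T_a=\alpha_a+\beta_a\sigma_a$.

\smallskip\noindent
\textbf{a)} The following relations hold in $\cK\rtimes\Si_n$.
\begin{gather}
T_a\,p=\sigma_a(p)T_a+\Delta_a(p)\qquad(p\in\cP),\label{T1}\\
T_a^2=\gamma_aT_a+\delta_a,\qquad T_aT_b=T_bT_a\ \ (|a-b|>1),\label{T2}\\
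T_aT_{a+1}T_a-T_{a+1}T_aT_{a+1}=\alpha_{a,a+2}(\delta_a-\delta_{a+1}).\label{T3}
\end{gather}
\textbf{b)} Suppose that $\Delta_a(\cP)\subseteq\cP$, and that $\gamma_a$, $\delta_a$ and the right hand side of \eqref{T3} lie in $\cP$. Then \eqref{T1}--\eqref{T3}, together with the relations of $\cP$, are defining relations for the subalgebra generated by $\cP$ and the $T_a$.
\end{lemma}

\begin{dem}
\textbf{a)} Set $\tau_a=\beta_a\sigma_a$, so that $\tau_ap=\sigma_a(p)\tau_a$ and $\tau_a^2=\beta_{a,a+1}\beta_{a+1,a}$. Then \eqref{T1} and \eqref{T2} follow directly from equivariance. For \eqref{T3} we take $a=1$ to simplify the notation. We have $\tau_1\tau_2\tau_1=\beta_{12}\beta_{13}\beta_{23}\,\sigma_1\sigma_2\sigma_1=\tau_2\tau_1\tau_2$, and
\begin{align*}
T_1T_2T_1&=\alpha_{12}^2\alpha_{23}+\alpha_{13}\tau_1^2+(\alpha_{12}\alpha_{23}+\alpha_{13}\alpha_{21})\tau_1+\alpha_{12}\alpha_{13}\tau_2+\alpha_{23}\tau_1\tau_2+\alpha_{12}\tau_2\tau_1+\tau_1\tau_2\tau_1,\\
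T_2T_1T_2&=\alpha_{12}\alpha_{23}^2+\alpha_{13}\tau_2^2+\alpha_{13}\alpha_{23}\tau_1+(\alpha_{12}\alpha_{23}+\alpha_{13}\alpha_{32})\tau_2+\alpha_{23}\tau_1\tau_2+\alpha_{12}\tau_2\tau_1+\tau_2\tau_1\tau_2.
\end{align*}
By \eqref{YB} the last five terms of the two lines agree. Again by \eqref{YB},
\[
\alpha_{12}^2\alpha_{23}-\alpha_{12}\alpha_{23}^2=\alpha_{12}\alpha_{13}(\alpha_{23}-\alpha_{21})-\alpha_{23}\alpha_{13}(\alpha_{12}-\alpha_{32})=\alpha_{13}(\alpha_{23}\alpha_{32}-\alpha_{12}\alpha_{21}).
\]
Adding $\alpha_{13}(\tau_1^2-\tau_2^2)$ gives \eqref{T3}.

\textbf{b)} Let $U$ be the algebra defined by these relations. For each $w\in\Si_n$ choose a reduced word, and let $T_w$ be the corresponding product of the $T_a$. Modulo terms with fewer factors $T_a$, the relations allow us to move elements of $\cP$ to the left and to perform braid moves, and they kill words with two equal adjacent letters. By Tits' theorem and induction, $U=\sum_w\cP T_w$. The image of $T_w$ in $\cK\rtimes\Si_n$ lies in $\cK^\times w+\sum_{\ell(v)<\ell(w)}\cK v$. These images are linearly independent over $\cK$, and so $U\to\cK\rtimes\Si_n$ is injective.
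\end{dem}

\section{The isomorphisms $\E\cong\RE$ and $\Eord\cong\REord$}\label{iso}

In $\cP$ we define
\[
X_a=\sum_{s=(\ii,A)}q^{i_a}(1-y_a)\e(s),\qquad\e(A)=\sum_{\ii}\e(\ii,A),
\]
and we define $e_{ab}$, $\varepsilon_{ab}$ and $D_{ab}$ by the same sums as before. Note that $w(X_a)=X_{w(a)}$. Let $\m\subseteq\cP$ be the ideal generated by the $y_a$. By \eqref{defy} and Lemma \ref{nil} there are homomorphisms
\[
\pi:\cP\to\cE,\qquad\rho:\cP\to\cR,
\]
which send $y_a$ and $\e(s)$ to the elements of the same name and kill a power of $\m$. Clearly $\pi$ also sends $X_a$ and $\e(A)$ to the elements of the same name. The points $(q^{i_1},\dots,q^{i_n})$ are distinct, so the Chinese remainder theorem gives:
\begin{equation}\label{dense}
\text{modulo any power of $\m$, each of the sets $\{y_a,\e(s)\}$ and $\{X_a,\e(A)\}$ generates $\cP$.}
\end{equation}

For $a\not\sim_Ab$ we choose scalars $f_{ab}(A)\in\Bbbk^\times$ in one of the following three ways.
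\begin{description}
\item[a)] $\Pi=\SetPar_n$, $\kappa=1$ and $f_{ab}(A)=q^{1/2}$, assuming that $q^{1/2}\in\Bbbk$.
\item[b)] $\Pi=\OrdSetPar_n$, $\kappa=1$, and $f_{ab}(A)$ is $q$ if the block of $a$ precedes that of $b$, and $1$ otherwise.
\item[c)] $\Pi=\SetPar_n$, $\kappa=q$ and $f_{ab}(A)=1$.
\end{description}
All we shall use is that $f_{w(a)w(b)}(wA)=f_{ab}(A)$ and $\kappa f_{ab}(A)f_{ba}(A)=q$. We define equivariant families $P_{ab}\in\cP$ and $Q_{ab}\in\cP^\times$ by listing their $s$-components in the six cases of \eqref{tableD}. The last column is for use in Lemma \ref{two}.
\begin{equation}\label{tableQ}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c||c}
\text{case}&P_{ab}&Q_{ab}&\beta_{ab}/Q_{ab}\\\hline
1&1&q^{-i_a}(X_a-qX_b)&1/(y_b-y_a)\\
2&(1-q)/(1-X_aX_b^{-1})&(X_a-qX_b)/(X_a-X_b)&1\\
3&(1-q)/(1-X_aX_b^{-1})&(X_a-qX_b)/(X_a-X_b)^2&X_a-X_b\\
4&(1-q)/(1-X_aX_b^{-1})&q^{i_a}&(y_b-y_a)/(X_a-X_b)\\
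5&(1-q)/(1-X_aX_b^{-1})&q^{i_a}/(X_a-X_b)&y_b-y_a\\
6&0&f_{ab}(A)&\sqrt q/f_{ab}(A)
\end{array}
\end{equation}
The entries for $P_{ab}$ are power series and those for $Q_{ab}$ are invertible power series, since $X_a-X_b$ has non-zero constant term in cases 2--5, and $X_a-qX_b$ has non-zero constant term in cases 1--3. We also write $P_a$ and $Q_a$ for their images in $\cE$.

\begin{theorem}\label{main}
In each of the three situations, there is an isomorphism $F:\cR\to\cE$ given by
\[
F(\e(\ii,A))=\e(\ii,A),\qquad F(y_a)=y_a,\qquad F(\psi_a)=(g_a+P_a)Q_a^{-1}.
\]
Thus, for $q\in\Bbbk^\times\setminus\{1\}$:
\begin{description}
\item[a)] $\RE\cong\E$, provided that $q$ has a square root in $\Bbbk$.
\item[b)] $\REord\cong\Eord$.
\item[c)] $\cR(\SetPar_n,q)\cong\E$. In particular, $\E$ is always $\Z$-graded.
\end{description}
\end{theorem}

Parts \textbf{a)} and \textbf{b)} are the main Theorem of \cite{RH}, with the same map $F$. For the proof we need two Lemmas. Define equivariant families in $\cK$ by
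\[
\alpha_{ab}=\frac{(q-1)e_{ab}}{1-X_aX_b^{-1}},\qquad
\beta_{ab}=e_{ab}\frac{X_a-qX_b}{X_a-X_b}+(1-e_{ab})\sqrt q,\qquad
\alpha'_{ab}=\frac{\varepsilon_{ab}}{y_b-y_a},\qquad
\beta'_{ab}=\frac{\beta_{ab}}{Q_{ba}}.
\]
In $\cK\rtimes\Si_n$ we set $g_a=\alpha_a+\beta_a\sigma_a$ and $\psi_a=\alpha'_a+\beta'_a\sigma_a$. Let $\cA$ be the $\Bbbk$-subalgebra generated by $\cP$ and the $g_a$. We use primes for the data of Lemma \ref{key} attached to $(\alpha',\beta')$.

\begin{lemma}\label{two}
\textbf{a)} We have $\psi_a=(g_a+P_a)Q_a^{-1}$. Hence $\cA$ is also generated by $\cP$ and the $\psi_a$.

\smallskip\noindent
\textbf{b)} We have $\gamma_{ab}=(q-1)e_{ab}$, $\ \delta_{ab}=q$, $\ \gamma'_{ab}=0$ and $\delta'_{ab}=D_{ab}$.

\smallskip\noindent
\textbf{c)} Both $(\alpha,\beta)$ and $(\alpha',\beta')$ satisfy all the hypotheses of Lemma \ref{key}. Moreover, $\Delta_a$ and $\Delta'_a$ map $\m^{N+1}$ into $\m^N$.
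\end{lemma}

\begin{dem}
We argue one component $s$ at a time. In cases 1--5 we have $\beta_{ab}=1+\alpha_{ab}$. The last column of \eqref{tableQ} is read off using $X_a-X_b=q^{i_a}(y_b-y_a)$ in case 1, and $X_a-qX_b=q^{i_a}(y_b-y_a)$ in cases 4 and 5.

\textbf{a)} The sum $\alpha_{ab}+P_{ab}$ equals $\beta_{ab}$ in case 1 and $0$ otherwise. So $(\alpha_{ab}+P_{ab})/Q_{ab}=\alpha'_{ab}$. Also $\beta_a\sigma_aQ_a^{-1}=\beta'_a\sigma_a$.

\textbf{b)} The values of $\gamma_{ab}$ and $\gamma'_{ab}$ are clear. We have $\delta_{ab}=1+\gamma_{ab}=q$ in cases 1--5, and $\delta_{ab}=(\sqrt q)^2$ in case 6. Next, $\beta'_{ab}\beta'_{ba}=(\beta_{ab}/Q_{ab})(\beta_{ba}/Q_{ba})$. Exchanging $a$ and $b$ exchanges cases 3 and 4 and preserves the others. The last column of \eqref{tableQ} therefore shows that this product is $\alpha'_{ab}\alpha'_{ba}$ in case 1, and $D_{ab}(s)$ in cases 2--6.

\textbf{c)} All the products in \eqref{YB} vanish unless $a,b,c$ lie in one class of $\sim_A$ (for $\alpha$) or of $\approx_s$ (for $\alpha'$). If they do, \eqref{YB} becomes
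\[
\frac1{(1-u)(1-v)}=\frac1{1-uv}\Big(\frac1{1-u}+\frac1{1-v}-1\Big)\qquad\text{or}\qquad\frac1{uv}=\frac1{u+v}\Big(\frac1u+\frac1v\Big),
\]
with $(u,v)=(X_a/X_b,\,X_b/X_c)$ or $(u,v)=(y_b-y_a,\,y_c-y_b)$, respectively.

By \textbf{b)}, the $\gamma$'s and $\delta$'s lie in $\cP$, and the right hand side of \eqref{T3} is $0$ for $\alpha$ and that of \eqref{R4} for $\alpha'$. Finally, the $s$-components of $\alpha_a$ and $\alpha_a'$ are power series unless $a\approx_s(a+1)$, when they are power series divided by $y_{a+1}-y_a$. In that case $\sigma_as=s$ by \eqref{fix2}, so the $s$-component of $p-\sigma_a(p)$ is divisible by $y_{a+1}-y_a$ for all $p\in\cP$. This proves the claims on $\Delta_a$ and $\Delta_a'$.
\end{dem}

Lemma \ref{key} now gives two presentations of $\cA$. Comparing with the earlier sections, we find:
\begin{description}
\item[(i)] For $T_a=g_a$, the relations \eqref{T2} and \eqref{T3} are \eqref{E1}. Relation \eqref{T1} for $p=\e(A)$ is $g_a\e(A)=\e(\sigma_aA)g_a$, by \eqref{fix}. For $p=X_b$ it gives the commutation rules between $g_a$ and $X_b$ of Lemma \ref{JMlemma}.
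\item[(ii)] For $T_a=\psi_a$, the relations \eqref{T2} and \eqref{T3} are \eqref{R3} and \eqref{R4}. Relation \eqref{T1} for $p=\e(s)$ and $p=y_b$ gives \eqref{R1} and \eqref{R2}, by \eqref{fix2}.
\end{description}

\begin{lemma}\label{ext}
The maps $\pi$ and $\rho$ extend to surjective homomorphisms $\pi:\cA\to\cE$ and $\rho:\cA\to\cR$ with $\pi(g_a)=g_a$ and $\rho(\psi_a)=\psi_a$.
\end{lemma}

\begin{dem}
Consider $\pi$ first. By \textbf{b)} of Lemma \ref{key} and \textbf{(i)}, we need only check that \eqref{T1} holds in $\cE$ for all $p\in\cP$. The elements $p$ for which it holds form a subalgebra, because $\Delta_a(pp')=\Delta_a(p)p'+\sigma_a(p)\Delta_a(p')$. This subalgebra contains the $X_b$ and the $\e(A)$, by \textbf{(i)}. If $\pi(\m^N)=0$ it also contains $\m^{N+1}$, since then every term of \eqref{T1} maps to zero. By \eqref{dense} it is all of $\cP$. The argument for $\rho$ is identical, with $\Delta'_a$, \textbf{(ii)} and the generators $y_b,\e(s)$. Both images contain the defining generators.
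\end{dem}

\begin{dem}
(Theorem \ref{main}). By \textbf{(ii)}, the elements $\e(s),y_a,\psi_a$ of $\cA$ satisfy all the relations of $\cR$ except \eqref{R0}. Their images under $\pi$ also satisfy \eqref{R0}, since $X_1=1$ in $\cE$. So there is a homomorphism $F:\cR\to\cE$ such that $F\rho=\pi$ on these elements, and by \textbf{a)} of Lemma \ref{two} it is the map of the Theorem. By \eqref{dense}, $F\rho=\pi$ on all of $\cA$.

By \textbf{(i)}, the elements $\e(A),g_a$ of $\cA$ satisfy the relations of $\cE$. So there is a homomorphism $G:\cE\to\cR$ such that $G\pi=\rho$ on these elements. We also have $G\pi(X_1)=1=\rho(X_1)$, by \eqref{R0}. In $\cA$ we have
\[
g_aX_ag_a=X_{a+1}\big(g_a-(q-1)e_a\big)g_a=qX_{a+1},
\]
and so $G\pi(X_a)=\rho(X_a)$ for all $a$, by induction. By \eqref{dense}, $G\pi=\rho$ on all of $\cA$.

Since $\pi$ and $\rho$ are surjective, $F$ and $G$ are mutually inverse.
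\end{dem}

\begin{remark}
The square root cannot be dropped from part \textbf{a)}. A homomorphism from $\RE$ to an extension field of $\Bbbk$ kills the nilpotent $y_a$, and so sends each $\e(s)$ and $\psi_a^2$ to $0$ or $1$. Its image is therefore $\Bbbk$. On the other hand, $e_a\mapsto0$, $g_a\mapsto\sqrt q$ defines a surjection $\E\to\Bbbk(\sqrt q)$.
\end{remark}

\begin{remark}\label{misprints}
We have corrected two evident misprints in \cite{RH}. First, the standard relation $\psi_ay_b=y_b\psi_a$ of \eqref{R1} is missing from the printed lists there, also for the ordinary KLR-algebra, although it is built into the diagram calculus and used in the proof. Second, in case 1 our $Q_a$ is $1-q+qy_{a+1}-y_a$, as in \cite{BK}, whose calculations \cite{RH} invokes; in \cite{RH} the term $qy_{a+1}$ is printed with a minus sign.
\end{remark}

\end{document}
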